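\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{On (co)silting objects and Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Der}{\mathbf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
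\newtheorem{thm-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
We construct a triangulated category with products and coproducts which is generated, as a localizing subcategory, by one object, and in which both Brown representability and its dual fail. The generator can be chosen to be a tilting object whose heart is the module category of any given algebra over a field. We also show that a silting t-structure need not have an adjacent co-t-structure.
\end{abstract}

\subjclass[2020]{18G80, 18E40, 18N60}
\keywords{triangulated category, Brown representability, silting object, cosilting object, co-t-structure}

\maketitle

\section{Introduction}

Let $U$ be an object of a triangulated category $\D$ with coproducts. For a set of integers $I$, we write $U^{\perp_I}$ for the class of all $X$ such that $\Hom_\D(U,X[i])=0$ for $i\in I$, and we abbreviate $U^{\perp_\Z}$ to $U^\perp$. The smallest triangulated subcategory which contains $U$ and is closed under coproducts is denoted by $\Loc(U)$. The object $U$ is \textit{silting} when $(U^{\perp_{>0}},U^{\perp_{\leq 0}})$ is a t-structure. It is \textit{tilting} when, in addition, all coproducts of copies of $U$ belong to $U^{\perp_{\neq 0}}$. \textit{Cosilting} and \textit{cotilting} objects are defined dually. We say that $\D$ satisfies \textit{Brown representability} if every cohomological functor $\D^{op}\to \mathrm{Ab}$ which sends coproducts to products is representable.

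Breaz proved in \cite[Corollary 2.7]{Br} that, in every triangulated category with coproducts, $U$ is silting exactly when
\begin{itemize}
\item[(S1)] $U\in U^{\perp_{>0}}$,
\item[(S2)] $U^{\perp_{>0}}$ is closed under coproducts,
\item[(S3)] $U^\perp=0$.
\end{itemize}
The point of \cite{Br} is to avoid two tools on which earlier arguments depend: Brown representability, and the existence of a co-t-structure $(\X,U^{\perp_{>0}})$ adjacent to the silting t-structure. It is natural to ask whether these tools can really be missing from a category that has a silting object.

For Brown representability, this is part of a more basic question: does it hold whenever $\D=\Loc(U)$ for some object $U$? The known representability theorems ask more of the generators. They must be perfect, as in \cite{Neeman} and \cite{Kr}, or every object must be built from them in countably many steps, as in \cite{Mo15}. Modoi's theorem \cite{Mo16} on the derived category of a complete abelian category with an injective cogenerator assumes left completeness. The standard counterexamples, on the other hand, come from a lack of generators. The example of Casacuberta and Neeman \cite{CN} is built from an abelian category without a generator. Modoi and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} showed that a locally well generated category satisfies Brown representability if and only if it is of the form $\Loc(U)$.

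Our main result gives a negative answer, even if $\D$ has products and $U$ is tilting. All triangulated categories in this paper have small Hom-sets.

\begin{thm-intro}\label{thm:A}
Let $A$ be a nonzero algebra over a field. There exist a triangulated category $\D$ with products and coproducts and a tilting object $U\in\D$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\D=\Loc(U)$;
\item the aisle $U^{\perp_{>0}}$ is equivalent to $\Der^{\leq 0}(A)$, and the heart is equivalent to the category of $A$-modules;
\item neither $\D$ nor $\D^{op}$ satisfies Brown representability.
\end{enumerate}
\end{thm-intro}

Thus the failure cannot be seen on the aisle, which may even consist of complexes of vector spaces. Theorem \ref{thm:A} is a consequence of Theorem \ref{thm:main}, which produces a counterexample from any nonzero object of any presentable stable $\infty$-category. The construction adjoins operators in a proper class of steps, the operators of each step acting only on a part of the object determined by the preceding ones. Proper classes of operators go back to the example of Freyd used in \cite{CN}; compare also \cite{AHR} for ordinary categories. Here we use a cohomological vanishing, Lemma \ref{lem:torus}, to make every free object stop growing after one step.

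The second tool is considered in Section \ref{sec:adjacent}. Adjacent co-t-structures exist in compactly generated categories \cite[Corollary 3.10]{AMV}, and under representability assumptions \cite{Bo}. They are, for instance, the main tool of \cite{APV}. In Theorem \ref{thm:adjacent} we construct a tilting object $U$ which has no adjacent co-t-structure, and for which $\D\neq\Loc(U)$.

Our examples are necessarily not well generated. They have no bearing on the question, recalled in \cite{Br}, whether the dual of a well generated category satisfies Brown representability.

We use stable $\infty$-categories with the set-theoretic conventions of \cite{HTT} and \cite{HA}. Ordinals, products and coproducts are small. We write $\Map$ for mapping spectra and $\Hom$ for $\pi_0\Map$. Notions defined above for triangulated categories are applied to a stable $\infty$-category through its homotopy category.

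\section{A category with a generator and without Brown representability}\label{sec:main}

Most of this section is devoted to the proof of the following result.

\begin{thm}\label{thm:main}
Let $\C$ be a presentable stable $\infty$-category, and let $N\in\C$ be a nonzero object. There exist a locally small stable $\infty$-category $\D$ with products and coproducts, and a conservative exact functor $G:\D\to\C$ with a left adjoint $F$, such that:
\begin{enumerate}[{\rm (a)}]
\item $F$ and $G$ restrict to inverse equivalences between $N^\perp$ and $G^{-1}(N^\perp)$;
\item if $V\in \C$ and $V^\perp=0$, then $\D=\Loc(FV)$;
\item neither $\D$ nor $\D^{op}$ satisfies Brown representability.
\end{enumerate}
\end{thm}

We need two standard facts.

\begin{lemma}\label{lem:standard} The following hold.
\begin{enumerate}[{\rm 1)}]
\item \cite[Theorem 5.5.3.18]{HTT}, \cite[Theorem 1.1.4.4]{HA} The limit of a small diagram of presentable stable $\infty$-categories and right adjoint functors is presentable and stable, and its projections are right adjoints. Its mapping spectra are the limits of those of the components.
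\item \cite[Proposition 1.4.4.11]{HA}, \cite[Corollary 5.5.2.9]{HTT} If $N$ is an object of a presentable stable $\infty$-category $\C$, then $\Loc(N)$ is presentable, and its inclusion has a right adjoint $\Gamma:\C\to\Loc(N)$, whose kernel is $N^\perp$. In particular, $N^\perp=0$ implies $\C=\Loc(N)$.
\end{enumerate}
\end{lemma}

Let $B_n=(S^1)^n$, and let $B=\colim_n B_n$ be the infinite torus, with its base point. The next lemma is a form of the well-known fact that a free abelian group of countably infinite rank has no cohomology with coefficients in its group ring.

\begin{lemma}\label{lem:torus}
Let $\Q$ be a presentable stable $\infty$-category, and let $i_!$ be the left adjoint of the evaluation $\ev:\Fun(B,\Q)\to\Q$ at the base point. Then $\lim_B i_!Y=0$ for every $Y\in\Q$.
\end{lemma}

\begin{proof}
The object $\lim_B i_!Y$ is the limit of the tower formed by the objects $\lim_{B_n} i_!Y$. It suffices to show that all transition maps of this tower are null.

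Fix $n$, and write $B=B_n\times S^1\times B'$, where $S^1$ is the factor with index $n+1$. Put $\mathcal P=\Fun(B_n\times B',\Q)$, so that $\Fun(B,\Q)=\Fun(S^1,\mathcal P)$. Left adjoints compose, so $i_!Y$ is the left Kan extension of some $Z\in\mathcal P$ along the base point of $S^1$. That is, it is $\bigoplus_\Z Z$ with the shift automorphism $t$. Therefore we have a fibre sequence in $\mathcal P$,
\[
\lim\nolimits_{S^1} i_!Y\overset{r}\longrightarrow \bigoplus\nolimits_\Z Z\overset{t-1}\longrightarrow \bigoplus\nolimits_\Z Z,
\]
where $r$ is restriction to the base point. Multiplication by $t-1$ on $\Z[t,t^{-1}]$ is a split monomorphism of abelian groups. The matrix of a retraction defines a retraction of $t-1$ on $\bigoplus_\Z Z$, so $r$ is null. Restricting $r$ to $B_n$ and taking the limit over $B_n$, we obtain the transition map $\lim_{B_{n+1}}i_!Y\to\lim_{B_n}i_!Y$. Hence this map is null.
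\end{proof}

We now describe one step of the construction.

\begin{prop}\label{prop:step}
Let $N$ be an object of a presentable stable $\infty$-category $\C$. There exist a presentable stable $\infty$-category $\C'$, a conservative isofibration $R:\C'\to\C$ with a left adjoint $L$, and an object $N'\in\C'$ with $RN'=N$, such that:
\begin{enumerate}[{\rm (a)}]
\item $R$ restricts to an equivalence $R^{-1}(N^\perp)\to N^\perp$;
\item if $RX\in N^\perp$, then $X\in N'^\perp$, and $\Map(X,Z)\to\Map(RX,RZ)$ is an equivalence for all $Z\in\C'$;
\item $LC\in N'^\perp$ for every $C\in\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Q=\Loc(N)$, and let
\[
\C'=\C\times_{\Q}\Fun(B,\Q)
\]
be the pullback of $\Gamma$ and $\ev$. Since $\ev$ is an isofibration, this is also a homotopy pullback, and the projection $R:\C'\to\C$ is an isofibration. By Lemma \ref{lem:standard}, $\C'$ is presentable and stable, and $R$ has a left adjoint $L$. The objects of $\C'$ are the pairs $(C,M)$ with $\Gamma C=\ev M$. As $B$ is connected, $\Gamma C=0$ implies $M=0$. In particular, $R$ is conservative. We put $N'=(N,\underline N)$, where $\underline N$ is the constant diagram with value $\Gamma N\simeq N$.

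The mapping spectra are
\[
\Map((C,M),(C',M'))=\Map(C,C')\times_{\Map(\Gamma C,\Gamma C')}\Map(M,M').
\]
If $C\in N^\perp$, then $\Gamma C$ and $M$ vanish. If $C\in\Q$, then $\Map(C,C')\to \Map(\Gamma C,\Gamma C')$ is an equivalence. Consequently,
\begin{align}
\Map((C,M),(C',M'))&\simeq\Map(C,C') &&\text{if } C\in N^\perp,\label{eq:perp}\\
\Map((C,M),(C',M'))&\simeq\Map(M,M') &&\text{if } C\in \Q.\label{eq:loc}
\end{align}
In particular,
\begin{equation}\label{eq:N}
\Map(N',(C,M))\simeq\Map(\underline N,M)\simeq\Map(N,\lim\nolimits_B M).
\end{equation}
Every $C\in N^\perp$ is the image of $(C,0)$, so (a) and (b) follow from \eqref{eq:perp} and \eqref{eq:N}.

Every object of $\C$ is an extension of an object of $N^\perp$ by an object of $\Q$. Since $L$ is exact, it is enough to prove (c) for these two classes. For $C\in N^\perp$, \eqref{eq:perp} shows that $LC=(C,0)$, and we apply (b). For $C\in\Q$, consider the object $X$ of $\C'$ given by $\ev i_!C\in\Q\subseteq\C$, the diagram $i_!C$, and the equivalence $\Gamma\ev i_!C\simeq \ev i_!C$. By \eqref{eq:loc} there are natural equivalences
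\[
\Map(X,(C',M'))\simeq\Map(i_!C,M')\simeq\Map(C,\Gamma C')\simeq\Map(C,C').
\]
Hence $X\simeq LC$, and $X\in N'^\perp$ by \eqref{eq:N} and Lemma \ref{lem:torus}.
\end{proof}

\begin{constr}\label{constr:tower}
Let $\C$ and $N$ be as in Theorem \ref{thm:main}. We define an inverse system of pairs $(\C_\alpha,N_\alpha)$, indexed by all ordinals, as follows:
\begin{enumerate}[(i)]
\item $(\C_0,N_0)=(\C,N)$;
\item $(\C_{\alpha+1},N_{\alpha+1})$ is obtained from $(\C_\alpha,N_\alpha)$ by Proposition \ref{prop:step};
\item if $\lambda$ is a limit ordinal, then $\C_\lambda=\lim_{\alpha<\lambda}\C_\alpha$ and $N_\lambda=(N_\alpha)_{\alpha<\lambda}$.
\end{enumerate}
We also denote by $(\C_\infty,N_\infty)$ the limit of the whole system. This is a continuous tower of isofibrations, so these limits can be formed strictly, and they are homotopy limits. For $\alpha\leq\beta\leq\infty$, the image of $X\in\C_\beta$ in $\C_\alpha$ is denoted by $X_\alpha$.
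\end{constr}

By Lemma \ref{lem:standard} and induction, $\C_\alpha$ is presentable and stable for every ordinal $\alpha$, and the transition functors between these categories are conservative right adjoints. The $\infty$-category $\C_\infty$ is stable, but it need not be locally small. The functor $\C_\infty\to\C_0$ is conservative. All objects $N_\alpha$ are nonzero, because they map to $N$.

\begin{lemma}\label{lem:stop}
Let $\alpha$ be an ordinal, let $\alpha\leq\beta\leq\infty$, and put
\[\K_{\alpha\beta}=\{X\in\C_\beta\mid X_\alpha\in N_\alpha^\perp\}.\]
Then:
\begin{enumerate}[{\rm (a)}]
\item the functor $\K_{\alpha\beta}\to N_\alpha^\perp$ is an equivalence;
\item $\Map(X,Z)\to\Map(X_\alpha,Z_\alpha)$ is an equivalence for all $X\in\K_{\alpha\beta}$ and $Z\in\C_\beta$;
\item $\K_{\alpha\beta}\subseteq N_\beta^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$, the case $\beta=\alpha$ being trivial. The category $\K_{\alpha,\beta+1}$ is the preimage of $\K_{\alpha\beta}\subseteq N_\beta^\perp$, so the successor step follows from (a) and (b) of Proposition \ref{prop:step}.

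Suppose that $\beta$ is a limit ordinal or $\infty$. Then $\K_{\alpha\beta}=\lim_{\alpha\leq\gamma<\beta}\K_{\alpha\gamma}$ is the limit of a tower of equivalences, which gives (a). For $X\in\K_{\alpha\beta}$, the same is true of $\Map(X,Z)=\lim_{\alpha\leq\gamma<\beta}\Map(X_\gamma,Z_\gamma)$, which gives (b). Finally, $\Map(N_\beta,X)=\lim_{\alpha\leq\gamma<\beta}\Map(N_\gamma,X_\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We call an ordinal $\alpha$ a \textit{bound} for $X\in\C_\infty$ if $X_\alpha\in N_\alpha^\perp$. By Lemma \ref{lem:stop}(c), every ordinal larger than a bound is again a bound. Let $\D\subseteq\C_\infty$ be the full subcategory of objects which have a bound, and let $GX=X_0$. The functor $G$ is exact and conservative. Note that every set of objects of $\D$ has a common bound.

\begin{claim}
$\D$ is locally small and stable, and it has products.
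\end{claim}

By Lemma \ref{lem:stop}(a), $\D$ is the increasing union of the stable subcategories $\K_{\alpha\infty}\simeq N_\alpha^\perp$. This proves the first two assertions. Let $(X^s)$ be a family with common bound $\alpha$. Since $N_\alpha^\perp$ is closed under products in $\C_\alpha$, there exist $P\in\K_{\alpha\infty}$ and morphisms $P\to X^s$ which exhibit $P_\alpha$ as the product of the objects $X^s_\alpha$. For every ordinal $\beta\geq\alpha$, the functor $\C_\beta\to\C_\alpha$ is conservative and preserves products, so $P_\beta=\prod_s X^s_\beta$. If $Z\in\D$ has the bound $\beta\geq\alpha$, then Lemma \ref{lem:stop}(b) gives
\[\Map(Z,P)\simeq\Map(Z_\beta,P_\beta)\simeq\prod\nolimits_s\Map(Z,X^s).\]

\begin{claim}\label{claim:free}
For every ordinal $\alpha$ there is a functor $F_\alpha:\C_\alpha\to\D$ with natural equivalences
\begin{equation}\label{eq:adj}
\Map(F_\alpha C,Z)\simeq\Map(C,Z_\alpha)\quad\text{for all } C\in\C_\alpha,\ Z\in\C_\infty.
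\end{equation}
If $\alpha$ is a bound for $X$, then $X\simeq F_\alpha X_\alpha$. Moreover, $\D$ has coproducts, and they are also coproducts in $\C_\infty$.
\end{claim}

Let $L:\C_\alpha\to\C_{\alpha+1}$ be the left adjoint of the transition functor. By Proposition \ref{prop:step}(c) we have $LC\in N_{\alpha+1}^\perp$. Let $F_\alpha C\in\K_{\alpha+1,\infty}$ be the object which corresponds to $LC$ by Lemma \ref{lem:stop}(a). Then Lemma \ref{lem:stop}(b) gives
\[\Map(F_\alpha C,Z)\simeq\Map(LC,Z_{\alpha+1})\simeq\Map(C,Z_\alpha).\]
If $\alpha$ is a bound for $X$, the same lemma shows that the counit $F_\alpha X_\alpha\to X$ is an equivalence. Therefore, for a family $(X^s)$ with common bound $\alpha$, \eqref{eq:adj} shows that $F_\alpha(\bigoplus_s X^s_\alpha)\in\D$ is its coproduct in $\C_\infty$. This proves the claim.

We put $F=F_0$. Statement (a) follows from Claim \ref{claim:free} and Lemma \ref{lem:stop}(a) for $\alpha=0$.

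\begin{claim}
If $V\in\C$ and $V^\perp=0$, then $\D=\Loc(FV)$.
\end{claim}

Let $X\in\D$ have the bound $\alpha$, and let $V'\in\C_\alpha$ be the image of $V$ under the left adjoint of $\C_\alpha\to\C$. The latter functor is conservative, so $V'^\perp=0$. By Lemma \ref{lem:standard}, $\C_\alpha=\Loc(V')$. The functor $F_\alpha$ is exact and preserves coproducts, and $F_\alpha V'\simeq FV$ by \eqref{eq:adj}. Hence $X\simeq F_\alpha X_\alpha\in\Loc(FV)$.

\begin{claim}\label{claim:brown}
$\D$ does not satisfy Brown representability.
\end{claim}

Let $H$ be the restriction of $\Hom_{\C_\infty}(-,N_\infty)$ to $\D$. Its values are small groups by Lemma \ref{lem:stop}(b). It is cohomological, and it sends coproducts to products by Claim \ref{claim:free}. Suppose that it is represented by $Z\in\D$, with universal element $z:Z\to N_\infty$. Evaluating at the objects $FC$ and using \eqref{eq:adj}, we see that $\Hom(C,z_0)$ is bijective for all $C\in\C$. Thus $z_0$ is an equivalence, and hence so is $z$. If $\alpha$ is a bound for $Z$, it follows that $N_\alpha\in N_\alpha^\perp$. This is impossible, since $N_\alpha\neq 0$.

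\begin{claim}
$\D^{op}$ does not satisfy Brown representability.
\end{claim}

Here we use an argument of Modoi and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS}. Put $Y^\alpha=F_\alpha N_\alpha$. By \eqref{eq:adj}, $\Hom(Y^\alpha,N_\infty)\neq0$, so $Y^\alpha\neq 0$. Also, $\Hom(Y^\alpha,Z)=0$ whenever $\alpha$ is a bound for $Z$. Therefore the functor
\[H'=\prod\nolimits_\alpha\Hom_\D(Y^\alpha,-),\]
where $\alpha$ runs over all ordinals, has small values. It is homological and preserves products. Suppose that $H'\cong\Hom_\D(Z,-)$. Every factor is a retract of $H'$, so by Yoneda's lemma every $Y^\alpha$ is a retract of $Z$. If $\alpha$ is a bound for $Z$, this forces $Y^\alpha=0$, a contradiction.
\end{proof}

By Theorem \ref{thm:main}(a), the passage from $\C$ to $\D$ does not change $N^\perp$. To obtain a silting object in $\D$, we therefore want $N^\perp$ to contain a silting aisle. For the standard aisle of $\Der(A)$ this forces $N=0$, so we first enlarge $\Der(A)$.

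\begin{prop}\label{prop:base}
Let $A$ be a nonzero algebra over a field $k$. There exist a presentable stable $\infty$-category $\C$, a conservative exact functor $\omega:\C\to\Der(A)$, and objects $V$ and $N\neq0$ in $\C$ such that, for $\U=\omega^{-1}(\Der^{\leq0}(A))$:
\begin{enumerate}[{\rm (a)}]
\item $\U$ is closed under coproducts, and $\omega:\U\to\Der^{\leq0}(A)$ is an equivalence;
\item $\omega V=A$, and $\Hom(V,C[n])\cong H^n(\omega C)$ for all $C\in\C$ and $n\in\Z$;
\item $\U\subseteq N^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\E=\Fun(\N,\Der(k))$ be the $\infty$-category of sequences. For $X\in\Der(A)$, let $cX\in\E$ be the constant sequence, and let $\Pi X\in\E$ be the sequence of projections
\[\prod\nolimits_{n\geq0}X[n]\to\prod\nolimits_{n\geq1}X[n]\to\prod\nolimits_{n\geq2}X[n]\to\cdots.\]
The functors $\Pi$ and $c$ preserve limits and $\aleph_1$-filtered colimits, so they are right adjoints. Let $\C$ be the pullback of $(\Pi,c):\Der(A)\to\E\times\E$ and of the source and target functor $\Fun(\Delta^1,\E)\to\E\times\E$. It is presentable and stable by Lemma \ref{lem:standard}, and the projection $\omega:\C\to\Der(A)$ is exact and conservative.

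An object of $\C$ is a complex $X$ with a morphism $\Pi X\to cX$. By adjunction, this is the same as a pair $(X,a)$ with
\[a:TX\to X,\qquad\text{where } TX=A\otimes_k\colim\Pi X.\]
The mapping spectra are (cf. \cite[Proposition II.1.5]{NS})
\begin{equation}\label{eq:alg}
\Map((X,a),(Y,b))=\fib\bigl(\Map(X,Y)\to\Map(TX,Y),\ f\mapsto fa-bT(f)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:tail}
H^d(\colim\Pi X)=\prod\nolimits_{n\geq d}H^{n}(X)\Big/\bigoplus\nolimits_{n\geq d}H^{n}(X).
\end{equation}
Thus $TX=0$ for $X\in\Der^{\leq0}(A)$, and for such $X$ formula \eqref{eq:alg} gives $\Map((X,0),C)\simeq\Map(X,\omega C)$ for all $C\in\C$. This proves (a), and also (b) with $V=(A,0)$.

Let $\mu=(|A|+\aleph_0)^{\aleph_0}$ and $M=A^{(\mu)}$. Then $\dim_kM=\mu=|M^\N|$. Since $M$ embeds diagonally in $M^\N/M^{(\N)}$, this vector space also has dimension $\mu$. Put $X=\bigoplus_{d\in\Z}M[d]$. By \eqref{eq:tail}, $\colim\Pi X\simeq\bigoplus_{d\in\Z}k^{(\mu)}[d]$, so there is an equivalence $a:TX\to X$. Let $N=(X,a)$. For $(Y,0)\in\U$, the map in \eqref{eq:alg} is precomposition with $a$, so its fibre is zero. This proves (c).
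\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:main} to the pair $(\C,N)$ from Proposition \ref{prop:base}, and put $U=FV$. Since $\omega$ is conservative, $V^\perp=0$. This gives (1) and (3).

For $X\in\D$ we have $\Hom(U,X[n])\cong H^n(\omega GX)$. The functor $\omega G$ is conservative, so (S3) holds. We also obtain $U^{\perp_{>0}}=G^{-1}(\U)$. As $\U\subseteq N^\perp$, the functors $F$ and $G$ restrict to inverse equivalences between $\U$ and $U^{\perp_{>0}}$. The class $\U$ contains $V$ and is closed under coproducts, and $F$ preserves coproducts. Hence (S1) and (S2) hold, and $U$ is silting by \cite[Corollary 2.7]{Br}.

Finally, $\omega G:U^{\perp_{>0}}\to\Der^{\leq0}(A)$ is an equivalence. It identifies the heart $U^{\perp_{\neq0}}$ with the category of $A$-modules, and it sends $U^{(I)}$ to $A^{(I)}$. This proves (2) and shows that $U$ is tilting.
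\end{proof}

Passing to the opposite category, we obtain the cosilting version.

\begin{cor}
There exists a triangulated category with products and coproducts, satisfying neither Brown representability nor its dual, which has a cotilting object contained in no proper colocalizing subcategory.
\end{cor}

\begin{rem}
The $\infty$-category $\D$ is locally small, has all small limits and colimits, and is generated under colimits by the shifts of $U$. The functor $\Map(-,N_\infty):\D\to\mathrm{Sp}^{op}$ preserves colimits, but by Claim \ref{claim:brown} it has no right adjoint. Hence these hypotheses do not suffice for a special adjoint functor theorem for stable $\infty$-categories. By contrast, every colimit-preserving functor from a cocomplete abelian category with a generator to a locally small category has a right adjoint.
\end{rem}

\section{Adjacent co-t-structures}\label{sec:adjacent}

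Let $U$ be a silting object, and suppose that there is a co-t-structure $(\X,U^{\perp_{>0}})$. Then every object $Z$ lies in a triangle $X\to Z\to Y\to X[1]$ with $Y\in U^{\perp_{>0}}$ and $\Hom(X,U^{\perp_{>0}})=0$. Consequently, $Z\to Y$ is a \textit{$U^{\perp_{>0}}$-preenvelope}: every morphism from $Z$ to an object of $U^{\perp_{>0}}$ factors through it. We show that such preenvelopes need not exist. The argument is modelled on the classical observation that the power set functor has no fixed point.

\begin{thm}\label{thm:adjacent}
There exist a triangulated category $\D$ with coproducts and a tilting object $U\in\D$ such that:
\begin{enumerate}[{\rm (a)}]
\item some object has no $U^{\perp_{>0}}$-preenvelope, so there is no co-t-structure of the form $(\X,U^{\perp_{>0}})$;
\item $\Loc(U)\neq\D$, and the inclusion of $\Loc(U)$ has no right adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
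Let $k$ be a field, and put $PM=M\oplus M^{**}$ for a vector space $M$. Then $P$ is a $k$-linear functor, and
\begin{equation}\label{eq:cantor}
\dim PM>\dim M\quad\text{for all } M\neq0.
\end{equation}
Applying $P$ degreewise to complexes, we obtain an exact endofunctor of $\Der(k)$ with $H^d(PW)=P(H^dW)$. Define an exact endofunctor of $\Der(k)\times\Der(k)$ by
\[\Phi(W,W')=\Bigl(PW[1]\oplus\bigoplus\nolimits_{n\in\Z}W'[n],\ PW\Bigr).\]
Let $\D$ be the $\infty$-category of pairs $(X,e)$ with $e:X\to\Phi X$. By \cite[Proposition II.1.5]{NS} it is stable, the forgetful functor is exact and conservative, and
\begin{equation}\label{eq:coalg}
\Map((X,e),(Y,e'))=\fib\bigl(\Map(X,Y)\to\Map(X,\Phi Y),\ f\mapsto e'f-\Phi(f)e\bigr).
\end{equation}
Hence $\D$ is locally small. The same formula shows that a family $(X_s,e_s)$ has the coproduct $\bigoplus X_s$, with structure map $\bigoplus X_s\to\bigoplus\Phi X_s\to\Phi(\bigoplus X_s)$.

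We write the objects of $\D$ as $Y=(W,W',e_1,e_2)$, where $e_1$ and $e_2$ are the components of the structure map. Let $U=(k,0,0,0)$ and $Z=(0,k,0,0)$. By \eqref{eq:coalg}, there are natural equivalences
\begin{align}
\Map(U,Y)&\simeq\fib\Bigl(e_1:W\to PW[1]\oplus\bigoplus\nolimits_{n}W'[n]\Bigr),\label{eq:U}\\
\Map(Z,Y)&\simeq\fib(e_2:W'\to PW).\label{eq:Z}
\end{align}

We first show that
\begin{equation}\label{eq:aisle}
U^{\perp_{>0}}=\{Y\in\D\mid W\in\Der^{\leq0}(k)\text{ and }W'=0\}.
\end{equation}
The inclusion $\supseteq$ is immediate from \eqref{eq:U}. Conversely, let $Y\in U^{\perp_{>0}}$. Then $H^d(e_1)$ is bijective for all $d\geq1$, so
\[H^d(W)\cong P(H^{d+1}W)\oplus\bigoplus\nolimits_{n\in\Z}H^n(W')\quad\text{for } d\geq1.\]
If $W'\neq0$, then $H^d(W)\neq0$ for all $d\geq1$. If $W'=0$ and $H^m(W)\neq0$ for some $m\geq1$, then $H^d(W)\neq0$ for all $d\geq m$. In both cases \eqref{eq:cantor} gives $\dim H^d(W)>\dim H^{d+1}(W)$ for all large $d$. There is no infinite strictly decreasing sequence of cardinals, so neither case occurs. This proves \eqref{eq:aisle}.

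Conditions (S1) and (S2) follow from \eqref{eq:aisle}. So does (S3), because $U^\perp$ is the intersection of the shifts of $U^{\perp_{>0}}$. Thus $U$ is silting by \cite[Corollary 2.7]{Br}. It is tilting, since $\Map(U,U^{(I)})\simeq k^{(I)}\oplus P(k^{(I)})$ is concentrated in degree $0$.

(a) By \eqref{eq:Z} and \eqref{eq:aisle}, there is a natural isomorphism
\[\Hom(Z[-1],Y)\cong P(H^0W)\quad\text{for } Y\in U^{\perp_{>0}}.\]
Suppose that $Z[-1]\to Y$ is a $U^{\perp_{>0}}$-preenvelope, and let $\xi\in P(H^0W)$ be the corresponding element. For every vector space $M$, the object $(M,0,0,0)$ belongs to $U^{\perp_{>0}}$. Hence every element of $PM$ has the form $P(u)(\xi)$ for some linear map $u:H^0W\to M$. Choose an infinite cardinal $\kappa\geq|k|+\dim H^0W$, and take $M$ of dimension $2^\kappa$. There are at most $(2^\kappa)^\kappa=2^\kappa$ maps $u$, whereas $|PM|>2^\kappa$ by \eqref{eq:cantor}. This is a contradiction.

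(b) The objects with $W'=0$ form a localizing subcategory which contains $U$ but not $Z$. If the inclusion of $\Loc(U)$ had a right adjoint, the cone of the counit at $Z$ would be a nonzero object of $U^\perp$, contrary to (S3).
\end{proof}

\begin{rem}
The opposite category has products and a cotilting object whose coaisle is not precovering. In particular, the co-t-structures that are avoided in the characterization of intermediate (co)silting objects in \cite[Section 3]{Br} do not exist in general.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHR} J. Ad\'amek, H. Herrlich, J. Reiterman, \textit{Cocompleteness almost implies completeness}, in: Categorical Topology and its Relation to Analysis, Algebra and Combinatorics, World Scientific, 1989.

\bibitem{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \textit{Partial silting objects and smashing subcategories}, Math. Z. 296 (2020).

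\bibitem{APV} L. Angeleri H\"ugel, D. Pauksztello, J. Vit\'oria, \textit{Fishing for complements}, arXiv:2402.13356.

\bibitem{Bo} M. V. Bondarko, \textit{On torsion pairs, (well generated) weight structures, adjacent $t$-structures, and related (co)homological functors}, arXiv:1611.00754.

\bibitem{Br} S. Breaz, \textit{On a characterization of (co)silting objects}, arXiv preprint, March 2023.

\bibitem{CN} C. Casacuberta, A. Neeman, \textit{Brown representability does not come for free}, Math. Res. Lett. 16 (2009), arXiv:0807.1872.

\bibitem{Kr} H. Krause, \textit{A Brown representability theorem via coherent functors}, Topology 41 (2002), 853--861.

\bibitem{HTT} J. Lurie, \textit{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \textit{Higher Algebra}, 2017.

\bibitem{Mo15} G. C. Modoi, \textit{Constructing cogenerators in triangulated categories and Brown representability}, J. Pure Appl. Algebra 219 (2015), arXiv:1402.7211.

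\bibitem{Mo16} G. C. Modoi, \textit{The dual of Brown representability for some derived categories}, Ark. Mat. 54 (2016), arXiv:1305.6028.

\bibitem{MS} G. C. Modoi, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \textit{Brown representability often fails for homotopy categories of complexes}, J. K-Theory 9 (2012), arXiv:1012.4109.

\bibitem{Neeman} A. Neeman, \textit{Triangulated Categories}, Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{NS} T. Nikolaus, P. Scholze, \textit{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\end{thebibliography}

\end{document}
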